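\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,float}

\title{Arithmetical completeness for the logic of $\Sigma_2$-conservativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Prov}{\mathrm{Prov}}
\newcommand{\Proof}{\mathrm{Proof}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\CL}{\mathsf{CL}_{\Sigma_2}}
\newcommand{\CW}{\mathbf{CW}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\num}{\overline}

\begin{document}
\maketitle

\begin{abstract}
We determine the modal logic of $\Sigma_2$-conservativity over Peano arithmetic, one of the two cases left open by Ignatiev in 1991. For every $\Sigma_1$-sound theory, this logic is decidable and is characterized by a class of finite frames. It is axiomatized by finitely many schemes with the help of a connective for witness comparison, and it has no finite axiomatization in its own language. We also determine the logic for all $\Sigma_1$-ill theories.
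\end{abstract}

\section{Introduction}\label{sec1}

Fix a consistent, primitive recursively axiomatized extension $T$ of Peano arithmetic $\PA$. An arithmetical completeness theorem identifies the modal principles that $T$ can verify about a metamathematical notion. The prototype is Solovay's theorem \cite{Sol}: for $\Sigma_1$-sound $T$, the principles of the canonical provability predicate $\Prov_T(x)$ form the logic $\GL$.

Kurahashi \cite{Kur} distinguishes two directions of research. In one, a logic is given and a provability predicate is designed to match it. Kogure \cite{Kog} did this for the logics $\mathbf{N}+(\Box^nA\to\Box^mA)$, and \cite{KK} surveys further results. In the other direction, the arithmetical notion is given and its logic has to be found. We work in the second direction, with a basic notion defined from $\Prov_T(x)$.

For a class $\Gamma$ of sentences, read $A\rhd B$ as ``every $\Gamma$ sentence provable in $T+B$ is provable in $T+A$''. The $T$-verifiable principles under this reading form the \emph{logic of $\Gamma$-conservativity}. For $\Gamma=\Pi_1$ and $T=\PA$ this is the interpretability logic $\mathbf{ILM}$, by Berarducci \cite{Ber}, Shavrukov \cite{Sha}, and H\'ajek and Montagna \cite{HM}. Ignatiev \cite{Ign} gave finite axiomatizations for $\Pi_n$ with $n\geq2$ and for $\Sigma_n$ with $n\geq3$. The two remaining cases are recorded as open in \cite{JdJ,BV}, and we know of no later solution of either.

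\begin{prob}\label{prob}
What are the logics of $\Sigma_1$-conservativity and of $\Sigma_2$-conservativity?
\end{prob}

We solve Problem \ref{prob} for $\Sigma_2$. Table \ref{tab} shows the resulting situation.

\begin{table}[H]
\centering
\caption{The logic of $\Gamma$-conservativity over $\PA$}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
$\Gamma$ & Determined in & Finitely axiomatizable? \\ \hline
$\Pi_1$ & \cite{Ber,Sha,HM} & Yes \\ \hline
$\Pi_n$ ($n\geq2$), $\Sigma_n$ ($n\geq3$) & \cite{Ign} & Yes \\ \hline
$\Sigma_2$ & Theorem \ref{main} & No (Theorem \ref{nonfin}) \\ \hline
$\Sigma_1$ & open & open \\ \hline
\end{tabular}
\end{table}

The level $\Sigma_2$ is special because the failure of a conservativity statement is itself a $\Sigma_2$ sentence. Such failures therefore belong to the class that is being conserved, and they can be ordered by their least witnesses. This order leads to principles such as
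\[
\bigl(A\rhd(E\land\neg F)\bigr)\land\bigl(A\rhd(F\land\neg E)\bigr)\to\Box\neg A,
\]
where $E$ and $F$ have the form $C\rhd D$. We introduce a system $\CW$ with a connective for this order and prove the following.
\begin{itemize}
\item If $T$ is $\Sigma_1$-sound, the logic of $\Sigma_2$-conservativity consists of the theorems of $\CW$ that do not contain the new connective. These are exactly the formulas valid in all finite \emph{linear} frames (Theorem \ref{main}).
\item For an arbitrary $T$, the logic depends only on the least $k$, if any, such that $T$ proves the $k$-fold iterated inconsistency statement. It is always decidable (Theorem \ref{main}).
\item Without the new connective, no finite set of schemes suffices (Theorem \ref{nonfin}).
\end{itemize}

Section \ref{sec2} fixes notation and introduces the system and its frames. Section \ref{sec3} states the results and proves those with short proofs. Section \ref{sec4} establishes modal completeness, and Section \ref{sec5} embeds the resulting models into arithmetic. Section \ref{sec6} discusses what remains open.

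\section{Preliminaries and Background}\label{sec2}

\subsection{Arithmetic}

We use standard facts from \cite{HP,Lin}. Let $\Proof_T(x,y)$ be the usual proof predicate based on a $\Delta_1(\PA)$ definition of the axioms of $T$. As in \cite{Kog}, $\PA$ proves that a proof has only one conclusion and that every theorem has arbitrarily large proofs. We write $\Box_T\varphi$ for $\Prov_T(\gn{\varphi})$ and $\Diamond_T\varphi$ for $\neg\Box_T\neg\varphi$. Also, $\Box_T^0\bot$ is $0=1$ and $\Box_T^{k+1}\bot$ is $\Box_T\Box_T^k\bot$. A variable $n$ that is quantified outside $\Box_T$ occurs inside it through its numeral $\num{n}$.

The letter $\sigma$ ranges over $\Sigma_2$ sentences, also in arguments inside $\PA$. Let $\True(x)$ be a $\Sigma_2$ truth definition for these sentences, so that $\PA\vdash\forall\sigma\,\Box_T(\sigma\leftrightarrow\True(\gn{\sigma}))$. Over $\PA$, the class $\Sigma_2$ contains the Boolean combinations of $\Sigma_1$ formulas and is closed under $\land$, $\lor$ and bounded quantification. We use these facts without comment.

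For every sentence $\varphi$ we have the \emph{small reflection principle}
\begin{equation}\label{refl}
\PA\vdash\forall n\,\Box_T\Bigl(\varphi\to\forall p\leq\num{n}\,\forall\sigma\,\bigl(\Proof_T(\gn{\varphi\to\sigma},p)\to\True(\sigma)\bigr)\B\Bigr).
\end{equation}
Indeed, for each $p\leq n$, the theory $T$ verifies what $p$ proves, and if $p$ proves $\varphi\to\sigma$, then $T\vdash\varphi\to\True(\gn{\sigma})$.

\subsection{Conservativity logic}

The set $\MF$ of modal formulas is built from propositional variables and $\bot$ by the Boolean connectives and the binary connective $\rhd$. A formula of the form $A\rhd B$ is called a \emph{$\rhd$-formula}. We let $\Box A$ abbreviate $\neg A\rhd\bot$ and $\Diamond A$ abbreviate $\neg\Box\neg A$. The connective $\rhd$ binds more strongly than $\to$.

An \emph{arithmetical interpretation} is a map $f$ from $\MF$ to sentences that commutes with the Boolean connectives and satisfies
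\[
f(A\rhd B)\;\equiv\;\forall\sigma\,\bigl(\Box_T(f(B)\to\sigma)\to\Box_T(f(A)\to\sigma)\bigr).
\]
Then $\PA\vdash f(\Box A)\leftrightarrow\Box_Tf(A)$. The \emph{logic of $\Sigma_2$-conservativity} of $T$ is
\[
\CL(T):=\{A\in\MF\mid T\vdash f(A)\text{ for every arithmetical interpretation }f\}.
\]

\subsection{The logic $\CW$}

Extend the language by one formation rule: if $E$ and $F$ are $\rhd$-formulas, then $E\prec F$ is a formula. Its intended reading is ``$E$ has a counterexample that precedes every counterexample to $F$''. A \emph{$\Sigma$-formula} is a formula of one of the forms $\neg E$, $\Box A$ and $E\prec F$, where $E$ and $F$ are $\rhd$-formulas.

\begin{defn}
The rules of $\CW$ are Modus Ponens and Necessitation. Its axioms are the tautologies, the axioms of $\GL$ for $\Box$, and the following schemes, in which $Z$ is a $\Sigma$-formula and $E,F$ are $\rhd$-formulas.
\begin{description}
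\item[J1] $\Box(A\to B)\to A\rhd B$.
\item[J2] $(A\rhd B)\land(B\rhd C)\to A\rhd C$.
\item[J3] $(A\rhd C)\land(B\rhd C)\to(A\lor B)\rhd C$.
\item[J4] $A\rhd B\to(\Diamond A\to\Diamond B)$.
\item[S] $A\rhd B\to(A\land\neg Z)\rhd(B\land\neg Z)$.
\item[W1] $\neg E\land F\to(E\prec F)$.
\item[W2] $\neg\bigl((E\prec F)\land(F\prec E)\bigr)$.
\end{description}
\end{defn}

The schemes J1--J4 over $\GL$ form Ignatiev's basic conservativity logic \cite{Ign}. Schemes of the shape S go back to Montagna's principle and are also used in \cite{Ign}. The connective $\prec$ is a $\Sigma_2$ version of the witness comparison of Guaspari and Solovay \cite{GS}. By S and J4, for each $\Sigma$-formula $Z$,
\begin{equation}\label{transfer}
\CW\vdash(A\rhd B)\land\Box(B\to Z)\to\Box(A\to Z).
\end{equation}

\subsection{Linear frames and layered models}

We use a variant of Veltman's semantics (see \cite{JdJ}). A \emph{frame} is a triple $(W,R,\{S_x\}_{x\in W})$, where $W$ is finite and non-empty, $R$ is transitive and irreflexive, and $S_x$ is a reflexive and transitive relation on $R[x]:=\{y\mid xRy\}$. Given a valuation, we put
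\[
x\Vdash A\rhd B\iff\text{for each }y\in R[x]\text{ with }y\Vdash A\text{ there is }z\text{ with }yS_xz\text{ and }z\Vdash B.
\]

\begin{defn}
Let $S^*$ be the reflexive and transitive closure of $\bigcup_xS_x$. A frame is \emph{linear} if it satisfies the following conditions.
\begin{description}
\item[L1] If $yS_xz$, then $R[y]=R[z]$ and $S_y\subseteq S_z$.
\item[L2] If $yS^*z$ and $yS^*z'$, then $S_z\subseteq S_{z'}$ or $S_{z'}\subseteq S_z$.
\end{description}
\end{defn}

The models that we embed into arithmetic have a more rigid form.

\begin{defn}\label{layered}
A \emph{layered model} consists of a valuation and the following data.
\begin{itemize}
\item A finite rooted tree, whose nodes are called \emph{blocks}. We write $c<d$ if $c$ is a proper ancestor of $d$.
\item For each block, a finite non-empty sequence of \emph{levels}. For levels, $\mu<\nu$ means that the block of $\mu$ is a proper ancestor of that of $\nu$, or that $\mu$ precedes $\nu$ in the same block.
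\item For each level, a finite non-empty set of \emph{worlds}. The level of a world $x$ is denoted by $\lambda(x)$ and its block by $[x]$.
\item For each world $y$ outside the root block, a level $\pi(y)$ of some block $c<[y]$, called the \emph{pointer} of $y$.
\end{itemize}
We require that the root block has exactly one world, called the \emph{root}. We also require that the last level of every other block $d$ contains a distinguished world $w_d$ whose pointer is the last level of the parent of $d$. Forcing is defined by the following clause.
\begin{itemize}
\item[$(*)$] $x\Vdash A\rhd B$ if and only if, for every level $\mu\leq\lambda(x)$ of $[x]$ and every $y\Vdash A$ with $\pi(y)\geq\mu$, there is $z\Vdash B$ with $[z]=[y]$, $\lambda(z)\leq\lambda(y)$ and $\pi(z)\geq\mu$.
\end{itemize}
\end{defn}

In arithmetic, blocks will be distinguished by $\Sigma_1$ sentences, and the levels of a block by $\Sigma_2$ sentences.

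\begin{prop}\label{lin}
Every layered model has the same forcing relation as a model on a linear frame.
\end{prop}
\begin{proof}
Let $xRy$ hold if $\pi(y)$ is at least the first level of $[x]$. For $y,z\in R[x]$, let $yS_xz$ hold if $[y]=[z]$, $\lambda(z)\leq\lambda(y)$, and $\pi(y)\geq\mu$ implies $\pi(z)\geq\mu$ for every level $\mu\leq\lambda(x)$ of $[x]$. This is a frame. For a given $y$, only the greatest admissible $\mu$ matters in $(*)$, so the two clauses for $\rhd$ agree. The set $R[x]$ depends only on $[x]$. Within a block, $S_x$ depends only on $\lambda(x)$ and shrinks as $\lambda(x)$ increases. This gives L1 and L2.
\end{proof}

\section{Main results}\label{sec3}

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item Suppose that $T\nvdash\Box_T^k\bot$ for all $k$, as is the case when $T$ is $\Sigma_1$-sound. Then for $A\in\MF$,
\[
A\in\CL(T)\iff\CW\vdash A\iff A\text{ is valid in all linear frames}.
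\]
\item Suppose that $k$ is the least number with $T\vdash\Box_T^k\bot$. Then for $A\in\MF$,
\[
A\in\CL(T)\iff\CW\vdash\Box^k\bot\to A.
\]
\item In either case, $\CL(T)$ is decidable.
\end{enumerate}
\end{thm}

The case distinction is the one that Visser \cite{Vis} found for ordinary provability logic. Theorem \ref{main} rests on the following two theorems, which are proved in Sections \ref{sec4} and \ref{sec5} respectively.

\begin{thm}\label{modal}
If $A\in\MF$ and $\CW\nvdash A$, then $A$ is false at the root of some layered model.
\end{thm}

\begin{thm}\label{arith}
Let $A\in\MF$ and $k\geq1$. If the root of some layered model forces $\Box^k\bot\land\neg A$, and $T\nvdash\Box_T^{k-1}\bot$, then $A\notin\CL(T)$.
\end{thm}

We first check soundness.

\begin{prop}\label{sound}
If $A\in\MF$ and $\CW\vdash A$, then $A\in\CL(T)$ and $A$ is valid in all linear frames.
\end{prop}
\begin{proof}
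We extend each arithmetical interpretation $f$ to the language of $\CW$. For $E\equiv C\rhd D$, let $\chi_E(u)$ be the $\Pi_1$ formula saying that $u$ codes a pair $(\sigma,p)$ such that $p$ is a proof of $f(D)\to\sigma$ and $\neg\Box_T(f(C)\to\sigma)$. Then $\PA\vdash\neg f(E)\leftrightarrow\exists u\,\chi_E(u)$. Put
\[
f(E\prec F)\;:\equiv\;\exists u\,\bigl(\chi_E(u)\land\forall v\leq u\,\neg\chi_F(v)\bigr).
\]
The interpretations of J1--J4, W1, W2 and the axioms of $\GL$ are clearly provable in $\PA$, and both rules preserve $\PA$-provability. For S, note that $f(Z)$ is $\Sigma_2$, and argue in $\PA+f(A\rhd B)$. If $T$ proves $f(B)\land\neg f(Z)\to\sigma$, then it proves $f(B)\to\sigma\lor f(Z)$. Hence it proves $f(A)\to\sigma\lor f(Z)$, as required.

In a model on a linear frame, let $y\Vdash E\prec F$ hold if $z\Vdash\neg E\land F$ for some $z$ with $yS^*z$. Then W1 is valid. If $R[y]=R[z]$ and $S_y\subseteq S_z$, then every $\rhd$-formula true at $y$ is true at $z$. Thus L1 and L2 give W2. By L1, if $yS_xz$, then every $\Sigma$-formula true at $z$ is true at $y$. This gives S. The other axioms and the rules are sound in all frames.
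\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. Suppose $\CW\nvdash A$. By Theorem \ref{modal}, $A$ is false at the root of a layered model, and this root forces $\Box^k\bot$ for some $k\geq1$. So $A\notin\CL(T)$ by Theorem \ref{arith}, and $A$ fails in a linear frame by Proposition \ref{lin}. The converse implications are Proposition \ref{sound}.

2. Here $k\geq1$, since $T$ is consistent. The implication from right to left follows from Proposition \ref{sound}. For the other, apply Theorem \ref{modal} to $\Box^k\bot\to A$, and then apply Theorem \ref{arith}.

3. The theorems of $\CW$ are recursively enumerable. Its non-theorems in $\MF$ are exactly the formulas refuted in some finite linear frame, so they are recursively enumerable too.
\end{proof}

Next we show that an auxiliary device such as $\prec$ cannot be avoided in a finite axiomatization.

\begin{thm}\label{nonfin}
Let $T$ be as in clause 1 of Theorem \ref{main}. There is no $m$ such that all of $\CL(T)$ follows, by Modus Ponens, Necessitation and substitution, from the tautologies and the members of $\CL(T)$ with at most $m$ variables. In particular, $\CL(T)$ is not finitely axiomatizable in the language $\MF$.
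\end{thm}
\begin{proof}
Fix $m$ and let $n>2^m$. Put $E:\equiv q\rhd r$ and $F:\equiv r\rhd q$, and define
\begin{align*}
U_0&:\equiv\Diamond p_0\land\bigl(p_0\rhd(E\land\neg F)\bigr),\\
U_i&:\equiv(p_{i-1}\rhd p_i)\land\Diamond U_{i-1}\qquad(1\leq i\leq n),\\
P_n&:\equiv\neg\bigl(U_n\land\Box(p_n\to\neg E\land F)\bigr).
\end{align*}
We show by induction on $i$ that $\CW\vdash\Box(p_i\to(E\prec F))\to\neg U_i$. By W1 and \eqref{transfer}, $U_0$ implies $\Box(p_0\to(F\prec E))$, so W2 gives the case $i=0$. For $i\geq1$, the formulas $U_i$ and $\Box(p_i\to(E\prec F))$ imply $\Box(p_{i-1}\to(E\prec F))$ by \eqref{transfer}. They therefore imply $\Box\Box(p_{i-1}\to(E\prec F))$, and so $\Box\neg U_{i-1}$, which contradicts $U_i$. By W1 we conclude $\CW\vdash P_n$, and hence $P_n\in\CL(T)$.

Let $\mathcal{F}$ be the frame with worlds $x_0,\dots,x_n,y_0,\dots,y_n,y',a,b$, defined as follows. The set $R[x_i]$ consists of all worlds except $x_i,\dots,x_n$. Further, $R[y_j]=R[y']=\{a,b\}$ and $R[a]=R[b]=\emptyset$. Each $S_x$ is the identity on $R[x]$, except that we add the pairs
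\[
(y_0,y')\in S_{x_0},\quad(y_{i-1},y_i)\in S_{x_i}\ \ (1\leq i\leq n),\quad(a,b)\in S_{y'},\quad(b,a)\in S_{y_n}.
\]
Make $p_i$, $q$ and $r$ true exactly at $y_i$, $a$ and $b$ respectively. Then $y'\Vdash E\land\neg F$ and $y_n\Vdash\neg E\land F$. It follows that $x_i\Vdash U_i$ for all $i$, and $x_n\nVdash P_n$.

Now let $A\in\CL(T)$ have at most $m$ variables, and take any valuation on $\mathcal{F}$. There are $i<j<n$ such that $y_i$ and $y_j$ agree on the variables of $A$. Then they agree on all formulas in these variables. Remove $(y_j,y_{j+1})$ from $S_{x_{j+1}}$. This changes the truth value of no such formula, because the only $S_{x_{j+1}}$-successor of $y_i$ is $y_i$ itself. The new frame satisfies L1. It also satisfies L2, because $y_0S^*y_n$ no longer holds. So $A$ is true everywhere by Theorem \ref{main}.

Thus $A$ is valid in $\mathcal{F}$. The three rules preserve validity in $\mathcal{F}$, so they cannot produce $P_n$.
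\end{proof}

\section{Proof of Theorem \ref{modal}}\label{sec4}

All levels of a block see the same worlds, although they satisfy different $\rhd$-formulas. Hence the successors of one world must supply the witnesses for its whole block. We arrange this by adding formulas that record which sets of $\rhd$-formulas the successors can support. Since these formulas have to speak about themselves, we obtain them as fixed points.

Suppose $\CW\nvdash A_0$, where $A_0\in\MF$. Let $\mathcal{D}$ be the set of $\rhd$-subformulas of $A_0$. The \emph{atoms} are the variables of $A_0$, the members of $\mathcal{D}$, the formulas $E\prec F$ for $E,F\in\mathcal{D}$, and a new variable $g_X$ for each $X\subseteq\mathcal{D}$. A \emph{type} is a truth assignment to the atoms. A type $t$ gives a truth value to every subformula $C$ of $A_0$, and we write $t\models C$ if this value is true. Let $X(t):=\{E\in\mathcal{D}\mid t\models E\}$.

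Write $s\sqsubseteq t$ if $X(t)\subseteq X(s)$, every atom $E\prec F$ true in $s$ is true in $t$, and $s$ and $t$ agree on all the $g_X$. This relation is reflexive and transitive.

\begin{defn}
Let $X\subseteq\mathcal{D}$, and let $P$ and $N$ be sets of types.
\begin{itemize}
\item $P$ is \emph{$X$-closed} if, whenever $C\rhd D\in X$, $t\in P$ and $t\models C$, there is $s\in P$ with $s\sqsubseteq t$ and $s\models D$.
\item $N$ \emph{supports} $X$ if $N$ is $X$-closed and, for each $A\rhd B\in\mathcal{D}\setminus X$, some $X$-closed $P\subseteq N$ contains a type satisfying $A$ and no type satisfying $B$.
\end{itemize}
\end{defn}

Let $\hat t$ be the conjunction of the literals true in $t$. Consider the finite system of equivalences
\begin{equation}\label{flags}
g_X\leftrightarrow\bigvee_{N\text{ supports }X}\Bigl(\bigwedge_{t\in N}\Diamond\hat t\land\bigwedge_{t\notin N}\neg\Diamond\hat t\Bigr)\qquad(X\subseteq\mathcal{D}).
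\end{equation}
On the right-hand sides, all atoms occur under $\Box$. The de Jongh--Sambin theorem says that an equation $p\leftrightarrow A(p)$, with $p$ occurring in $A$ only under $\Box$, has a provable solution in $\GL$ (see \cite{Smo}). Applying it to one $g_X$ after another, with the other atoms treated as variables, we obtain formulas $G_X$ that solve \eqref{flags} in $\CW$. From now on, $\hat t$ denotes the result of substituting $G_X$ for $g_X$.

\begin{cl}\label{c41}
For each type $t$ and each subformula $D$ of $A_0$,
\[
\CW\vdash\hat t\rhd D\to\hat t\rhd\bigvee\{\hat s\mid s\sqsubseteq t,\ s\models D\}.
\]
\end{cl}
\begin{proof}
Call $Y$ \emph{preserved} if $\CW\vdash A\rhd B\to(A\land Y)\rhd(B\land Y)$ for all $A$ and $B$. By J1--J3, the preserved formulas include $\top$ and $\bot$ and are closed under $\land$, $\lor$ and provable equivalence. By S, they include all $\rhd$-formulas and all formulas $\neg(E\prec F)$ and $\neg\Box C$. Since $\Box C$ is a $\rhd$-formula, every Boolean combination of boxed formulas is preserved. By \eqref{flags}, so are $G_X$ and $\neg G_X$.

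Let $Y$ be the conjunction of the members of $X(t)$, the formulas $\neg(E\prec F)$ true in $t$, and the formulas $G_X$ or $\neg G_X$ prescribed by $t$. Then $Y$ is preserved, $\hat t$ implies $Y$, and $D\land Y$ implies the displayed disjunction.
\end{proof}

Each maximal $\CW$-consistent set $\Gamma$ contains $\hat t$ for exactly one type $t$, the \emph{type of} $\Gamma$. Such types are called \emph{consistent}. Let $N(\Gamma):=\{t\mid\Diamond\hat t\in\Gamma\}$. Its members are consistent. By \eqref{flags}, $G_X\in\Gamma$ if and only if $N(\Gamma)$ supports $X$.

\begin{cl}\label{c42}
Let $\Gamma$ be a maximal consistent set of type $t$.
\begin{enumerate}
\item $N(\Gamma)$ supports $X(t)$.
\item If $s\sqsubseteq t$ and $s$ is consistent, then $N(\Gamma)$ supports $X(s)$.
\item If $s,s'\sqsubseteq t$ are consistent, then $X(s)\subseteq X(s')$ or $X(s')\subseteq X(s)$.
\item If $s\in N(\Gamma)$, then $N(\Delta)\subseteq N(\Gamma)\setminus\{s\}$ for some maximal consistent set $\Delta$ of type $s$.
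\end{enumerate}
\end{cl}
\begin{proof}
1. For a formula $B$, let $P_B:=\{s\mid\hat s\rhd B\notin\Gamma\}$. Then $P_B\subseteq P_\bot=N(\Gamma)$. We check that $P_B$ is $X(t)$-closed. Let $C\rhd D\in X(t)$, $s\in P_B$ and $s\models C$. Then $\hat s\rhd D\in\Gamma$. If no $s'\sqsubseteq s$ with $s'\models D$ belonged to $P_B$, then Claim \ref{c41}, J3 and J2 would give $\hat s\rhd B\in\Gamma$, a contradiction.

In particular, $N(\Gamma)$ is $X(t)$-closed. If $A\rhd B\in\mathcal{D}\setminus X(t)$, then $P_B$ contains a type satisfying $A$ by J3, and no type satisfying $B$ by J1.

2. By clause 1, applied to a maximal consistent set of type $s$, the atom $g_{X(s)}$ is true in $s$. So it is true in $t$, that is, $G_{X(s)}\in\Gamma$.

3. Otherwise, take $E\in X(s')\setminus X(s)$ and $F\in X(s)\setminus X(s')$. By W1, $E\prec F$ is true in $s$ and $F\prec E$ is true in $s'$. Both are then true in $t$, which contradicts W2.

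4. By L\"ob's axiom and transitivity, $\Gamma$ contains
\[
\Diamond\Bigl(\hat s\land\Box\neg\hat s\land\bigwedge_{s'\notin N(\Gamma)}\Box\neg\hat s'\Bigr).
\]
The formula under $\Diamond$ is thus consistent. Let $\Delta$ contain it.
\end{proof}

We build the model from the root upwards. Each block $d$ comes with a maximal consistent set $\Gamma_d$ of type $t_d$, and we put $N_d:=N(\Gamma_d)$. The worlds of $d$ will be pairs $(d,s)$ for certain consistent types $s\sqsubseteq t_d$, always including $t_d$. The levels of $d$ are the pairs $(d,X(s))$, ordered by reverse inclusion of the second coordinate. This order is linear by Claim \ref{c42}.3. The world $(d,s)$ lies at the level $(d,X(s))$ and evaluates variables as $s$ does. By Claim \ref{c42}.2, $N_d$ supports $X$ for every level $(d,X)$.

For the root block $r$, choose $\Gamma_r\ni\neg A_0$ and take the single world $(r,t_r)$.

Suppose that the block $c$ has been constructed. For each level $(c,X)$ and each $A\rhd B\in\mathcal{D}\setminus X$, we add a child $d$ of $c$. Choose an $X$-closed set $P\subseteq N_c$ with no type satisfying $B$, and a type $t\in P$ satisfying $A$. By Claim \ref{c42}.4, choose $\Gamma_d$ of type $t$ with $N_d\subseteq N_c\setminus\{t\}$. For each level $\mu=(c',X')$ with $c'\leq c$, put
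\[
Q_d(\mu):=\begin{cases}P&\text{if }\mu\geq(c,X),\\N_{c'}&\text{otherwise.}\end{cases}
\]
The set $Q_d(\mu)$ is $X'$-closed. In the first case this holds because $X'\subseteq X$. Also, $Q_d(\mu)$ shrinks as $\mu$ increases. The worlds of $d$ are the pairs $(d,s)$ such that $s\sqsubseteq t$ and $s\in Q_d(\mu)$ for some $\mu$, and the pointer of $(d,s)$ is the greatest such $\mu$. Thus
\[
\pi(d,s)\geq\mu\iff s\in Q_d(\mu).
\]
The world $w_d:=(d,t)$ lies at the last level of $d$, and its pointer is the last level of $c$.

The sets $N_d$ strictly decrease along each branch. So the construction terminates and yields a layered model.

\begin{cl}\label{c43}
For each world $(c,s)$ and each subformula $C$ of $A_0$, we have $(c,s)\Vdash C$ if and only if $s\models C$.
\end{cl}
\begin{proof}
We use induction on the subformula. Only $\rhd$-formulas need an argument.

Let $C\rhd D\in X(s)$. Take a level $\mu=(c,X')\leq(c,X(s))$ and a world $(d,s')\Vdash C$ with $\pi(d,s')\geq\mu$. Then $C\rhd D\in X'$, and $s'$ belongs to the $X'$-closed set $Q_d(\mu)$. So there is $s''\in Q_d(\mu)$ with $s''\sqsubseteq s'$ and $s''\models D$. Since $s''\sqsubseteq t_d$, the pair $(d,s'')$ is a world, and it is as required in $(*)$.

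Let $A\rhd B\in\mathcal{D}\setminus X(s)$, and let $d$ be the child added for this formula and the level $\mu=(c,X(s))$. Then $w_d\Vdash A$ and $\pi(w_d)\geq\mu$. Every world of $d$ whose pointer is at least $\mu$ has its type in the chosen set $P$, so it does not force $B$. Hence $(c,s)\nVdash A\rhd B$.
\end{proof}

By Claim \ref{c43}, the root does not force $A_0$. This completes the proof of Theorem \ref{modal}. \qed

\section{Proof of Theorem \ref{arith}}\label{sec5}

Take a layered model whose root forces $\Box^k\bot\land\neg A_0$, and let $r$ be its root block. Add a new root block $o$ with one level and one world. Let $w_r$ be the old root, with the new level as its pointer. Forcing at the old worlds is unchanged. Below, ``world'' always means an old world.

The \emph{path} of a block $d$ consists of all levels of the blocks $c<d$, followed by the first level of $d$. For a world $z$, let $\pi^+(z)$ be the level that follows $\pi(z)$ in the path of $[z]$. If $\mu$ is not the last level of its block, let $\mu^+$ be the next one.

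The construction has three parts. A Solovay function selects a block, a chain of $\Sigma_2$ sentences selects a level of that block, and a last choice selects a world of that level. The last choice uses the usual method for constructing partially conservative sentences \cite{Gua,Lin}. We restrict it by numbers recorded at earlier moves of the function; restrictions of this kind have a precedent in \cite{Ber,Sha}. Here the recorded numbers approximate witnesses of $\Sigma_2$ sentences, and this is how the $\rhd$-formulas come to depend on the level.

\subsection{The construction}

By the simultaneous fixed-point lemma, we define a $\Sigma_2$ sentence $\rho_\mu\equiv\exists a\forall b\,\delta_\mu(a,b)$ and a $\Sigma_1$ formula $J_\mu(v)$ for each level $\mu$, and a sentence $\ell_z$ for each world $z$. Here $\delta_\mu$ is $\Delta_0$. We also define a function $h$. It uses only the G\"odel numbers of these formulas and evaluates only $\Delta_0$ sentences, so it is $\PA$-provably recursive. All ties are broken in a fixed way.

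\medskip
\noindent\textbf{Step 1: blocks.}
Let $a_\nu(s)$ be the least $a$ such that $a=s$ or $\forall b\leq s\,\delta_\nu(a,b)$. Provably in $\PA$, the function $a_\nu$ is non-decreasing, and it is bounded if and only if $\rho_\nu$ holds.

Put $h(0):=o$. Suppose that $h(s)=c$, and let $e_c$ be the least number with $h(e_c)=c$. For each level $\mu$ of $c$, put
\[
u_\mu(s):=\max\bigl(\{e_c\}\cup\{a_\nu(s)\mid\nu\leq\mu\text{ is a level of }c\text{ other than the first}\}\bigr).
\]
Suppose that, for some child $d$ of $c$ and some level $\mu$ of $c$, the number $s$ is a proof of
\[
\neg\bigl(\ell_{w_d}\land J_\mu(\num{u_\mu(s)})\bigr).
\]
Then put $h(s+1):=d$, and say that \emph{$h$ leaves $c$ via $\mu$}. For each level $\nu$ of $c$, record the number
\[
m_\nu:=\begin{cases}u_\nu(s)&\text{if }\nu\leq\mu,\\s+1&\text{if }\nu>\mu.\end{cases}
\]
If $s$ is no such proof, put $h(s+1):=c$. The formula $J_\mu(v)$ says that $h$ leaves the block of $\mu$ via $\mu$ and that $m_\mu=v$.

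For the first level $\nu$ of a block $d$, we put $m_\nu:=e_d$ as soon as $h$ enters $d$. This agrees with the value recorded later. Once $h$ has entered $d$, the numbers $m_\nu$ are defined on the whole path of $d$ and are non-decreasing along it. For a world $z$ of $d$, put
\[
b_z:=m_{\pi^+(z)}\leq e_d.
\]
Let $H_d$ be the $\Sigma_1$ sentence saying that $h$ enters $d$. An inequality involving $b_z$ is understood to assert $H_{[z]}$ as well, so it is $\Sigma_1$. Let $\Lambda_d$ say that $h$ enters $d$ and never leaves it. This is a Boolean combination of $\Sigma_1$ sentences.

\medskip
\noindent\textbf{Step 2: levels.}
For each level $\mu$ of a block $d\neq o$, fix a \emph{default world} $z_\mu$ whose pointer is greatest among the worlds at $\mu$. For the last level we take $w_d$. Put $b_\mu:=b_{z_\mu}$. Then $b_z\leq b_\mu$ for all $z$ at $\mu$. Let
\[
\Theta_\mu:\equiv\Lambda_d\land\rho_\mu\land\neg\rho_{\mu^+},
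\]
where the last conjunct is omitted if $\mu$ is the last level. For the first level $\mu$ of any block $d$, we require $\PA\vdash\rho_\mu\leftrightarrow H_d$. For the other levels, we require
\[
\PA\vdash\rho_{\mu^+}\leftrightarrow\rho_\mu\land\forall p<b_\mu\,\forall\sigma\,\bigl(\Proof_T(\gn{\Theta_\mu\to\sigma},p)\to\True(\sigma)\bigr).
\]
The quantifier over $\sigma$ is bounded by $p$, so the right-hand side is $\Sigma_2$.

\medskip
\noindent\textbf{Step 3: worlds.}
A \emph{request} for a world $z$ is a number $p<b_z$ that is a proof of $\ell_z\to\sigma$ for some $\sigma$ with $\neg\True(\sigma)$. If some world at $\mu$ has a request, the world with the least request is \emph{chosen} at $\mu$. Otherwise $z_\mu$ is chosen. We require
\[
\PA\vdash\ell_z\leftrightarrow\Theta_{\lambda(z)}\land\text{``$z$ is chosen at $\lambda(z)$''}.
\]

\subsection{The verification}

\begin{cl}\label{c51}
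Let $d\neq o$, and let $y$ and $z$ be worlds of $d$.
\begin{enumerate}
\item $\PA$ proves that the sentences $\ell_x$ are pairwise incompatible. It also proves $\Lambda_d\leftrightarrow\bigvee_{[x]=d}\ell_x$ and $H_d\to\bigvee_{[x]\geq d}\ell_x$.
\item If $z\neq w_d$, then $\PA\vdash\forall n\,\Box_T(\ell_z\to b_z>\num{n})$.
\item If $\lambda(z)\leq\lambda(y)$, then
\[
\PA\vdash\forall\sigma\,\bigl(\Box_T(\ell_z\to\sigma)\to\exists n\,\Box_T(\ell_y\land b_z>\num{n}\to\sigma)\bigr).
\]
\end{enumerate}
\end{cl}
\begin{proof}
1. The function $h$ climbs a finite tree, so it has a last block. There, exactly one $\Theta_\mu$ holds, since $\rho_{\mu^+}$ implies $\rho_\mu$. Exactly one world is chosen at $\mu$.

For the other clauses, put $\mu:=\lambda(z)$ and argue in $\PA$. For every $n$, the theory $T$ proves the following two statements.
\begin{itemize}
\item[(a)] If $\Theta_\mu$ holds, then no world at $\mu$ has a request $\leq\num{n}$.
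\item[(b)] If $\Theta_\mu$ holds and $\mu$ is not the last level of $d$, then $b_\mu>\num{n}$.
\end{itemize}
To see (a) in $T$, suppose that the least request is $p\leq\num{n}$, and let $x$ be the world chosen by it. Then $\ell_x$ holds, and $p$ proves $\ell_x\to\sigma$ for a false $\sigma$. This contradicts \eqref{refl}. To see (b) in $T$, suppose $\Theta_\mu$ and $b_\mu\leq\num{n}$. By \eqref{refl}, the condition defining $\rho_{\mu^+}$ holds, which contradicts $\Theta_\mu$.

2. Fix $n$ and work in $T+\ell_z$. If $z$ is chosen by a request $p$, then $\num{n}<p<b_z$ by (a). Otherwise $z=z_\mu$. Then $\mu$ is not the last level, because $z\neq w_d$. So $b_z=b_\mu>\num{n}$ by (b).

3. Let $p$ be a proof of $\ell_z\to\sigma$. In $T$, if $b_z>\num{p}$ and $\sigma$ is false, then $\num{p}$ is a request for $z$. So by (a),
\[
T\vdash\Theta_\mu\to(b_z\leq\num{p}\lor\sigma).
\]
If $\lambda(y)=\mu$, we can take $n:=p$. Suppose $\lambda(y)>\mu$. Let $q$ be a proof of $\Theta_\mu\to\sigma'$, where $\sigma'$ is a $\Sigma_2$ form of $b_z\leq\num{p}\lor\sigma$, and let $n:=\max(p,q)$. Work in $T+\ell_y+b_z>\num{n}$. Then $\rho_{\mu^+}$ holds and $\num{q}<b_z\leq b_\mu$, so $\sigma'$ is true. Since $b_z>\num{p}$, we obtain $\sigma$.
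\end{proof}

\begin{cl}\label{c52}
For $d\neq o$, we have $\PA\vdash H_d\to\Box_T\bigvee_{[x]>d}\ell_x$.
\end{cl}
\begin{proof}
Argue in $\PA+H_d$. The function $h$ entered $d$ because of a proof of $\neg(\ell_{w_d}\land J_\mu(\num{n}))$, and this move made $J_\mu(\num{n})$ true. By $\Sigma_1$-completeness, $\Box_T\neg\ell_{w_d}$. For any other world $z$ of $d$, $\Sigma_1$-completeness gives $\Box_T(b_z\leq\num{e_d})$, and so $\Box_T\neg\ell_z$ by Claim \ref{c51}.2. Now use $\Box_TH_d$ and Claim \ref{c51}.1.
\end{proof}

\begin{cl}\label{c53}
Let $\mu$ be a level of a block $c$, and let $c<d$. Then
\[
\PA\vdash\Lambda_c\land\rho_\mu\to\exists n\,\Diamond_T\bigl(\ell_{w_d}\land J_\mu(\num{n})\bigr).
\]
\end{cl}
\begin{proof}
First let $d$ be a child of $c$, and argue in $\PA+\Lambda_c+\rho_\mu$. The sentences $\rho_\nu$ hold for all levels $\nu\leq\mu$ of $c$, so $u_\mu(s)$ is eventually equal to a constant $n$. If $\neg(\ell_{w_d}\land J_\mu(\num{n}))$ were provable, a sufficiently large proof of it would make $h$ leave $c$.

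For the remaining $d$, use induction on the distance from $c$. Let $d'>c$ be the parent of $d$. The case just proved, applied to the first level of $d'$, gives $\PA\vdash\ell_{w_{d'}}\to\Diamond_T\ell_{w_d}$. Since $J_\mu$ is $\Sigma_1$,
\[
\PA\vdash\forall n\,\Bigl(\ell_{w_{d'}}\land J_\mu(n)\to\Diamond_T\bigl(\ell_{w_d}\land J_\mu(\num{n})\bigr)\Bigr).
\]
The claim follows from the induction hypothesis, because $\Diamond_T\Diamond_T\varphi$ implies $\Diamond_T\varphi$.
\end{proof}

Let $f$ be the arithmetical interpretation with $f(p):\equiv\bigvee_{x\Vdash p}\ell_x$.

\begin{cl}\label{c54}
Let $x$ be a world and let $C\in\MF$.
\begin{enumerate}
\item If $x\Vdash C$, then $\PA\vdash\ell_x\to f(C)$.
\item If $x\nVdash C$, then $\PA\vdash\ell_x\to\neg f(C)$.
\end{enumerate}
\end{cl}
\begin{proof}
We prove both clauses by induction on $C$. Variables and Boolean connectives are handled by Claim \ref{c51}.1. Let $C\equiv A\rhd B$ and $c:=[x]$.

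\medskip
1. Suppose $x\Vdash A\rhd B$. Argue in $\PA+\ell_x$, and let $\sigma$ satisfy $\Box_T(f(B)\to\sigma)$. By the induction hypothesis, $\Box_T(\ell_z\to\sigma)$ for all $z\Vdash B$. By Claim \ref{c51}.3, there is a number $n\geq e_c$ such that
\begin{equation}\label{cons}
\Box_T(\ell_y\land b_z>\num{n}\to\sigma)\quad\text{whenever }z\Vdash B,\ [z]=[y]\text{ and }\lambda(z)\leq\lambda(y).
\end{equation}
We must show $\Box_T(f(A)\to\sigma)$. By Claim \ref{c52} and the induction hypothesis, it suffices to show $\Box_T(\ell_y\to\sigma)$ for each $y\Vdash A$ with $[y]>c$.

Fix such a $y$, and let $\nu$ be the level that follows $\lambda(x)$ in the path of $[y]$. We show that
\begin{equation}\label{late}
\Box_T(\ell_y\to m_\nu>\num{n}).
\end{equation}
If $\nu$ is the first level of a child of $c$, this holds because $h(n)=c$, and $T$ proves this fact. If $\nu$ is a level of $c$, then $\rho_\nu$ is false, so $u_\nu$ is unbounded. Choose $s_0>n$ with $h(s_0)=c$ and $u_\nu(s_0)>n$. The theory $T$ proves these facts. They imply that either value that can later be recorded for $m_\nu$ exceeds $n$. This proves \eqref{late}.

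Also, $T$ proves that the number recorded for the first level of $c$ is $\num{e_c}\leq\num{n}$. Now work in $T+\ell_y$. Let $\mu$ be the greatest level in the path of $[y]$ with $m_\mu\leq\num{n}$. By the preceding remark and \eqref{late}, $\mu$ is a level of $c$ and $\mu\leq\lambda(x)$. We distinguish the finitely many possibilities for $\mu$.

We have $\pi(y)\geq\mu$. This is clear if $y=w_{[y]}$. Otherwise $m_{\pi^+(y)}=b_y>\num{n}$ by Claim \ref{c51}.2, so $\pi^+(y)>\mu$. By $(*)$, there is $z\Vdash B$ with $[z]=[y]$, $\lambda(z)\leq\lambda(y)$ and $\pi(z)\geq\mu$. Then $\pi^+(z)>\mu$, so $b_z>\num{n}$ by the choice of $\mu$. Hence $\sigma$ follows from \eqref{cons}.

\medskip
2. Suppose $x\nVdash A\rhd B$. Let a level $\mu\leq\lambda(x)$ of $c$ and a world $y\Vdash A$ with $\pi(y)\geq\mu$ witness the failure of $(*)$. Put $d:=[y]$, and argue in $\PA+\ell_x$. Since $\Lambda_c$ and $\rho_\mu$ hold, Claim \ref{c53} gives a number $n$ with
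\begin{equation}\label{poss}
\Diamond_T\bigl(\ell_{w_d}\land J_\mu(\num{n})\bigr).
\end{equation}
Let $\sigma$ be a $\Sigma_2$ form of
\[
\neg\Lambda_d\lor\neg J_\mu(\num{n})\lor\rho_{\lambda(y)^+},
\]
where the last disjunct is omitted if $\lambda(y)$ is the last level of $d$.

We first show $\Box_T(f(B)\to\sigma)$. Work in $T+\neg\sigma$. Then $\ell_z$ holds for some world $z$ of $d$ with $\lambda(z)\leq\lambda(y)$. If $\pi(z)<\mu$, then $z\neq w_d$ and $b_z\leq m_\mu=\num{n}$, which contradicts Claim \ref{c51}.2. So $\pi(z)\geq\mu$, and therefore $z\nVdash B$. The induction hypothesis gives $\neg f(B)$.

Now suppose that $\Box_T(f(A)\to\sigma)$. By the induction hypothesis, $\Box_T(\ell_y\to\sigma)$. Since $\ell_y$ refutes the other disjuncts of $\sigma$, we get $\Box_T(\ell_y\to\neg J_\mu(\num{n}))$. As $\lambda(y)\leq\lambda(w_d)$, Claim \ref{c51}.3 gives a number $n'\geq e_c$ with
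\[
\Box_T\bigl(\ell_{w_d}\land b_y>\num{n'}\to\neg J_\mu(\num{n})\bigr).
\]
We have $h(n')=c$, and $T$ proves this. Work in $T+\ell_{w_d}+J_\mu(\num{n})$. Then $h$ leaves $c$ via $\mu$ at some stage $s\geq\num{n'}$. So $m_\nu\geq s+1$ for every level $\nu>\mu$ in the path of $d$. Since $\pi^+(y)>\mu$, we obtain $b_y>\num{n'}$, and hence a contradiction. Thus $\Box_T\neg(\ell_{w_d}\land J_\mu(\num{n}))$, contrary to \eqref{poss}.

Therefore $\neg\Box_T(f(A)\to\sigma)$, and $\sigma$ witnesses $\neg f(A\rhd B)$.
\end{proof}

We can now finish the proof of Theorem \ref{arith}. If $d$ is a child of $c\neq o$, then $w_cRw_d$ in the frame of Proposition \ref{lin}. Since $w_r\Vdash\Box^k\bot$, every chain of blocks starting at $r$ has at most $k$ members. By Claim \ref{c52} and induction on the length of the longest chain starting at a block,
\[
\PA\vdash H_r\to\Box_T^k\bot.
\]
If $H_r$ were true in the standard model $\mathbb{N}$, then so would be $\Box_T^k\bot$. That means $T\vdash\Box_T^{k-1}\bot$, contrary to the hypothesis. So $\mathbb{N}\models\Lambda_o$, and Claim \ref{c53} shows that $T+\ell_{w_r}$ is consistent. By Claim \ref{c54}, this theory proves $\neg f(A_0)$. Hence $T\nvdash f(A_0)$. \qed

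\section{Discussion}\label{sec6}

We have determined the logic of $\Sigma_2$-conservativity for every consistent, primitive recursively axiomatized extension of $\PA$. In the study of non-standard provability predicates \cite{Kur,Kog,KK}, the fixed-point lemma can force principles that are missing from a candidate logic. Theorem \ref{main} shows that for $\Sigma_2$-conservativity the list is complete. Beyond the basic schemes, everything follows from the preservation of negated $\Sigma_2$ sentences and from the comparison of their witnesses. By Theorem \ref{nonfin}, the consequences of these two facts cannot be captured by finitely many schemes in $\Box$ and $\rhd$ alone.

Our decision procedure is not efficient, because the number of types in Section \ref{sec4} is doubly exponential in the size of the formula.

\begin{prob}
What is the computational complexity of $\CL(\PA)$?
\end{prob}

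The $\Sigma_1$ half of Problem \ref{prob} remains open, and our proof does not extend to it directly. We used the fact that $\Pi_1$ sentences are $\Sigma_2$, so that all worlds of a block can share their successors. This is not available for $\Sigma_1$-conservativity. Moreover, by a theorem of Smory\'nski, the consistency statement of $T$ is $\Sigma_1$-conservative over $T$ exactly when $T$ is $\Sigma_1$-sound (see \cite{Lin}). The logic of $\Sigma_1$-conservativity can therefore express $\Sigma_1$-soundness, and models of finite height cannot be expected to suffice for it.

\end{document}
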